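\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{On the propagation of constraints as a foundation\\ of the Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the structure of the Maxwell equations from the requirement that
constraints be preserved in time. For linear systems of six evolution equations
and two nondegenerate constraints, this requirement forces the field to be a
pair of two-forms obeying covariant exterior equations. For the generalized
Maxwell equations it leaves 8 of the 24 lower-order coefficients. It also
implies charge conservation up to a single one-form, whose curl must itself
solve vacuum field equations. An explicit well-posed model shows that this
exception occurs. For nonlinear equations that are birefringent or metric we
prove that an excitation $H(F)$ exists. For a metric principal part we find all
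consistent nonlinear terms; there are none unless spacetime has a conformal
Killing vector. In the linear metric case, the absence of either damping or
polarization rotation implies charge conservation.
\end{abstract}

keywords: Maxwell equations, constraints, charge conservation, nonlinear
electrodynamics

PACS: 03.50.De, 04.80.-y, 11.30.-j, 02.30.Jr

\section{Introduction}

A test of the Maxwell equations compares them with a wider family of field
equations. Haugan and L\"ammerzahl \cite{HL} obtained such a family from
interferometry, the superposition principle and a finite propagation speed:
\begin{equation}
dF=0\,,\qquad
\partial_\nu(\lambda^{\mu\nu\rho\sigma}F_{\rho\sigma})
+\bar\lambda^{\mu\rho\sigma}F_{\rho\sigma}=j^\mu\,. \tag{1}
\end{equation}
They recovered the usual theory by demanding a unique light cone, charge
conservation and no rotation of polarization. In the premetric approach
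\cite{HO}, the conservation of charge and of magnetic flux are axioms. However,
(1) consists of eight equations for six unknowns. Two of them are constraints,
and the initial value problem makes sense only if the evolution preserves them.
This condition already contains much of what is usually postulated.

Section 2 proves three necessary and sufficient conditions for the constraints
to be preserved. Result (A) treats linear systems, without assuming that the
field is a two-form or that $dF=0$. Result (B) drops the superposition
principle and derives the existence of the excitation. Result (C) lists all
consistent modifications, linear or not, of the undifferentiated terms in the
metric Maxwell equations. Section 3 relates the surviving coefficients to
observations and gives a consistent model in which the charge of a body depends
on its path. Section 4 states the limits of these results.

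\section{A derivation from the propagation of constraints}

The integrability of constraints has been formulated for general first-order
systems in \cite{Geroch} and used to construct interactions in \cite{KLS}. The
closest analysis of (1) is that of L\"ammerzahl, Mac\'{\i}as and M\"uller
\cite{LMM}. For constant coefficients they required that the equation for $j^0$
contain no time derivative in any frame. They found that the principal part
then conserves charge, and kept 20 components of $\bar\lambda$ as parameters of
charge non-conservation. First-order operators with charge conservation assumed
were studied in \cite{GMK}. For homogeneous isotropic media, a deformed
conservation law was found to arise in \cite{SCP}, and it was shown in
\cite{CDFP} that an algebraic current which preserves neutrality is linear in
$\mathbf D$ and $\mathbf B$. Weinberg's derivation of charge conservation
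\cite{Weinberg} rests on Lorentz invariance and quantum theory. We assume no
symmetry, no Lagrangian and no conservation law.

\subsection{The requirements}

All considerations are local and all coefficients are smooth. The field $u$
takes values in an open ball $U\subset\mathbb R^6$. We use $i,j=1,2,3$ and
$a,b=1,2$, and we work in vacuum unless a current is displayed.

We require {\it eight quasilinear first-order equations which determine
$\partial_tu$}. They can be written as
\begin{equation}
\mathcal E:=\partial_tu-A^i\partial_iu-A^0=0\,,\qquad
\mathcal C^a:=c^{ai}\partial_iu+c^{a0}=0\,, \tag{2}
\end{equation}
with coefficients depending on $(x,u)$. Two systems are called equivalent if
they differ by an invertible $8\times8$ matrix depending on $(x,u)$. In the
presence of sources such a matrix redefines the current algebraically.

The constraints should be of {\it Gauss type}:
\begin{itemize}
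\item[(G)] The six row vectors $c^{ai}$ are linearly independent.
\end{itemize}
For the Maxwell equations $c^{ai}u=(B^i,E^i)$. Hence (G) holds for every system
whose principal part is close to theirs. The essential requirement is the
{\it propagation of the constraints}:
\begin{itemize}
\item[(P)] Whenever $\mathcal E$, $\mathcal C^a$ and their first spatial
derivatives vanish at a point, so does $\partial_t\mathcal C^a$.
\end{itemize}

Condition (P) is necessary if all local data obeying the constraints are to
evolve into solutions. To see this, it suffices to realize each spatial 2-jet
with $\mathcal C^a=\partial_i\mathcal C^a=0$ by such data. In the linear case
use the variables $D^{ai}=c^{ai}u$, in which the constraints prescribe
$\partial_iD^{ai}$ algebraically. Choose $D^{a2}$ and $D^{a3}$ freely, choose
$D^{a1}$ on a plane $x^1=\text{const}$, and integrate in $x^1$. For nonlinear
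equations with analytic coefficients, the Cauchy--Kovalevskaya theorem does the
same.

\subsection{The appearance of two-forms}

By (G), the six expressions $\mathcal E^{ai}=c^{ai}\mathcal E$ can replace
$\mathcal E$. They satisfy
\[
\partial_t\mathcal C^a-\partial_i\mathcal E^{ai}
=c^{ai}A^j\partial_i\partial_ju+\text{terms of order at most one}\,.
\]
The map $w_{ij}\mapsto c^{ai}w_{ij}$ on symmetric arrays is onto, again by (G).
Hence any first derivatives with $\mathcal E=\mathcal C^a=0$ can be completed
by second derivatives with $\partial_i\mathcal E=\partial_i\mathcal C^a=0$. We
may still add to $\partial_i\partial_ju$ any $w_{ij}$ in the kernel of this
map, readjusting $\partial_i\partial_tu$. So (P) implies that $c^{ai}A^jw_{ij}$
vanishes on the kernel. This means that there are unique smooth functions
$m^{ai}{}_b$ such that
\begin{equation}
h^{aij}:=c^{ai}A^j-m^{ai}{}_b\,c^{bj}=-h^{aji}\,. \tag{3}
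\end{equation}

Put $\Omega^{a0}=\mathcal C^a$ and
$\Omega^{ai}=-\mathcal E^{ai}-m^{ai}{}_b\,\mathcal C^b$. The coefficient of
$\partial_\nu u$ in $\Omega^{a\mu}$ is antisymmetric in $\mu,\nu$. It equals
$c^{ai}$ for $(\mu,\nu)=(0,i)$ and $h^{aij}$ for $(i,j)$. Define three-forms by
$dx^\mu\wedge\Omega^a=\Omega^{a\mu}d^4x$. Then (2) is equivalent to
\begin{equation}
\Omega^a=dx^\nu\wedge\theta^a(\partial_\nu u)+K^a=0\,. \tag{4}
\end{equation}
Here $K^a(x,u)$ is a three-form, and $\theta^a(X)$ is a two-form which depends
on $(x,u)$ and is linear in $X\in\mathbb R^6$. By (G) the map
$X\mapsto(\theta^1(X),\theta^2(X))$ is injective. The total derivative
$d\Omega^a$ contains no second derivatives of $u$, and (P) now reads
\begin{equation}
d\Omega^a=0\quad\text{at every point at which}\quad\Omega^1=\Omega^2=0\,.
\tag{5}
\end{equation}
If $u=F$ and $dF=0$ is among the equations, we take
$\mathcal C^1=\nabla\cdot\mathbf B$. Then $m^{1i}{}_b=0$ and $\Omega^1=dF$.

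Suppose in addition that $\theta^a(X)=\partial_X\Psi^a$ for some two-forms
$\Psi^a(x,u)$, where $\partial_X$ is the derivative in $u$ along $X$. After
redefining $K$ we have $\Omega=d\Psi+K$, so $d\Omega=dK$ is affine in
$\partial u$. The eight components of $\Omega$ are affine in $\partial u$ with
independent linear parts. Hence (5) holds if and only if
\begin{equation}
d\Omega+\Gamma\wedge\Omega=0 \tag{6}
\end{equation}
identically, for a $2\times2$ matrix $\Gamma(x,u)$ of spacetime one-forms. The
terms containing $\partial u$ give
\begin{equation}
\partial_XK=\Gamma\wedge\partial_X\Psi\qquad\text{for all }X\,, \tag{7}
\end{equation}
which determines $\Gamma$ uniquely and smoothly. On solutions of the six
equations $\Omega^{ai}=0$, the identity (6) is a homogeneous linear ordinary
differential equation in $t$ for the constraints. They therefore stay satisfied.

\subsection{Linear equations}

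Assume the {\it superposition principle}. Then $\theta$ does not depend on $u$,
we can take $\Psi=\theta(u)$, and $K$ is linear in $u$. By (7), $\Gamma$ does
not depend on $u$ and $K=\Gamma\wedge\Psi$. The left-hand side of (6) is then
$R\wedge\Psi$, with $R=d\Gamma+\Gamma\wedge\Gamma$. For the equations (1) we
have $\Psi^1=F$ and $\Gamma^1{}_b=0$. We write $\Psi^2=\kappa F$,
$\Gamma^2{}_1=v$ and $\Gamma^2{}_2=\omega$, and define the transpose of
$\kappa$ by $\kappa^{\rm T}G\wedge F=G\wedge\kappa F$. We have proved:

\medskip\noindent
{\bf (A)} {\it A linear system with {\rm(G)} satisfies {\rm(P)} if and only if
it is equivalent to
\begin{equation}
d\Psi+\Gamma\wedge\Psi=0\,,\qquad\text{with}\quad R\wedge\Psi=0
\quad\text{for all }u\,, \tag{8}
\end{equation}
where $\Psi$ is a pair of two-forms depending linearly and injectively on $u$.
In particular, equations {\rm(1)} with {\rm(G)} satisfy {\rm(P)} if and only if
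they can be written as
\begin{equation}
dF=0\,,\qquad d(\kappa F)+\omega\wedge\kappa F+v\wedge F=J\,, \tag{9}
\end{equation}
where $J=Nj$ for an invertible matrix $N(x)$, and the one-forms $\omega,v$ obey}
\begin{equation}
\kappa^{\rm T}d\omega+dv+\omega\wedge v=0\,. \tag{10}
\end{equation}

Thus (3) imposes $36-6=30$ conditions on $\lambda$, and only 8 of the 24
components of $\bar\lambda$ remain free at a point. The condition on $R$ is
analogous to Buchdahl's conditions for higher-spin fields \cite{Buchdahl}. Flat
connections of this type are familiar from duality bundles \cite{LS}, but (8)
does not require flatness.

By (6), the current obeys
\begin{equation}
dJ+\omega\wedge J=0\,. \tag{11}
\end{equation}
If $d\omega=0$, then $\omega=d\varphi$, and (10) gives
$e^\varphi v=d\vartheta$. The equations become $dF=0$ and $dH=e^\varphi J$ with
$H=e^\varphi\kappa F+\vartheta F$. These are the premetric equations, and
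$e^\varphi J$ is conserved.

If $d\omega\neq0$, no invertible algebraic redefinition of the current is
conserved. Indeed, by Section 2.2 the values of $J$ and its first derivatives
at a point are restricted only by (11). If $d(N'J)$ always vanishes, it must
therefore equal $f(dJ+\omega\wedge J)$ for some function $f$. This gives
$N'=f\cdot1$ and $df=f\omega$, hence $f\,d\omega=0$.

So $G=d\omega$ is the only obstruction to charge conservation. Differentiating
(10) gives
\begin{equation}
dG=0\,,\qquad
d(\kappa^{\rm T}G)+\omega\wedge\kappa^{\rm T}G+v\wedge G=0\,. \tag{12}
\end{equation}
{\it The obstruction is itself a vacuum electromagnetic field}, for the
transposed constitutive tensor.

\subsection{Equations without a superposition principle}

We return to (4), with $\theta$ depending on $u$. Let $l\ne0$ be a real spatial
covector. By (3), $l_iA^i$ maps the four-dimensional space
$\{X:\,l_ic^{ai}X=0\}$ into itself. We call its four eigenvalues there the
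frequencies. We require that {\it light is never at rest}:
\begin{itemize}
\item[(S)] No frequency vanishes.
\end{itemize}
Like (G), this holds near the Maxwell equations.

We call a point $(x,u)$ {\it birefringent} if the frequencies are distinct for
some $l$. We call it {\it metric} if, after an invertible linear recombination
of $\theta^1$ and $\theta^2$, we have $\theta^2={\star}\theta^1$ there for some
Lorentzian metric. Our last assumption is:
\begin{itemize}
\item[(R)] The points which are birefringent, or which have a neighbourhood of
metric points, are dense.
\end{itemize}
Its scope is discussed at the end of this subsection.

Fix $x$, and let $\delta$ be the exterior derivative on $U$. We regard
$\theta^a$ as a one-form on $U$ with values in spacetime two-forms, and put
$\beta^a=\delta\theta^a$. The part of $d\Omega^a$ which is quadratic in
$\partial u$ is
$\frac12dx^\mu\wedge dx^\nu\wedge\beta^a(\partial_\mu u,\partial_\nu u)$. By
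(5), it vanishes for all real or complex $\partial u$ with
$dx^\nu\wedge\theta^b(\partial_\nu u)=0$. Call a complex pair $(k,X)$ a wave if
$k\wedge\theta^b(X)=0$ for $b=1,2$. Inserting
$\partial_\nu u=k_\nu X+l_\nu Y$ gives
\begin{equation}
k\wedge l\wedge\beta^a(X,Y)=0\qquad\text{for any two waves }(k,X),\ (l,Y)\,.
\tag{13}
\end{equation}

For a spacetime two-form $\Pi$, define scalar forms on $U$ by
$\Pi\wedge\theta^a=\theta^a_\Pi\,d^4x$ and
$\Pi\wedge\beta^a=\beta^a_\Pi\,d^4x$. Let
$\mathcal D_\Pi=\ker\theta^1_\Pi\cap\ker\theta^2_\Pi$. Our first aim is the
Frobenius condition
\begin{equation}
\beta^a_\Pi\wedge\theta^1_\Pi\wedge\theta^2_\Pi=0
\qquad\text{for all }\Pi=\tau\wedge l\,. \tag{14}
\end{equation}
This is polynomial in $\tau,l$ and continuous in $(x,u)$. So it suffices to
show, at the two kinds of points in (R), that $\beta^a_\Pi$ vanishes on
$\mathcal D_\Pi$ for an open set of pairs $\tau,l$.

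\subsubsection{Birefringent points}

Let $\tau$ be close to $dt$, and let $l$ be close to a covector with distinct
frequencies. Complete them by $y,z$ to a basis. The pair $(\nu\tau+l,X)$ is a
wave if and only if $X\in\mathcal D_\Pi$ and
\[
(\nu\tau+l)\wedge y\wedge\theta^a(X)=(\nu\tau+l)\wedge z\wedge\theta^a(X)=0\,.
\]
By (G), this is an eigenvalue problem for $\nu$ on the four-dimensional space
$\mathcal D_\Pi$. It depends continuously on $\tau,l$, and for $\tau=dt$ and
spatial $l$ its eigenvalues are the frequencies. Hence the complexification of
$\mathcal D_\Pi$ has a basis $X_r$ of eigenvectors with distinct eigenvalues
$\nu_r$. Now (13) gives $(\nu_r-\nu_s)\beta^a_\Pi(X_r,X_s)=0$, as required.

\subsubsection{Metric points}

At every metric point we have
\begin{equation}
\theta^1(X)\wedge\theta^2(Y)=\theta^1(Y)\wedge\theta^2(X)\,, \tag{15}
\end{equation}
a relation which is unchanged by linear recombinations. Choose a constant
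recombination adapted to the point considered, and put
$\theta^\pm=\frac12(\theta^1\mp i\theta^2)$. At that point we identify
$\mathbb C^6$ with $\Lambda^+\oplus\Lambda^-$, the eigenspaces
${\star}=\pm i$, so that $\theta^\pm$ are the projections.

We use the following standard facts. First, $\Lambda^+\wedge\Lambda^-=0$.
Second, each $\Lambda^\pm$ is spanned by its decomposable elements, which form
the nondegenerate cone $X\wedge X=0$. Third, the planes of two non-proportional
decomposable elements meet in a line if their types are opposite, and only in
$0$ if their types agree. Such an element forms a wave with every covector of
its plane.

Let $X\in\Lambda^+$ and $Y,Y'\in\Lambda^-$. Since (15) holds in a
neighbourhood, we may apply $\delta$ to it. Evaluating on $(X,Y,Y')$ gives
\[
\beta^+(X,Y)\wedge Y'-\beta^+(X,Y')\wedge Y=X\wedge\beta^-(Y,Y')\,.
\]
The right-hand side vanishes. It suffices to check this for decomposable
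elements with $Y,Y'$ not proportional. Choose $k\ne0$ in the planes of $X$ and
$Y$, and $l\ne0$ in those of $X$ and $Y'$. Then $k\wedge l$ is a nonzero
multiple of $X$, and (13) applies to $(k,Y)$ and $(l,Y')$.

Thus $\beta^+(X,Y)\wedge Y'$ is symmetric in $Y,Y'$. For decomposable $X,Y$,
write $Y=k\wedge l$ with $k$ in the plane of $X$. Then (13), applied to $(k,X)$
and $(l,Y)$, gives $\beta^+(X,Y)\wedge Y=0$. A symmetric form vanishing on a
nondegenerate cone is a multiple of the form defining that cone. Therefore
\begin{equation}
\beta^+(X,Y)\wedge Y'=\chi(X)\,Y\wedge Y' \tag{16}
\end{equation}
for some linear form $\chi$.

Now let $\Pi=k\wedge l$ with $k,l$ real and null. Such planes form an open set.
Complete $k,l$ to a null tetrad by $e_\pm$. Then $\mathcal D_\Pi$ is spanned by
$k\wedge e_\pm$ and $l\wedge e_\pm$. By (13), $\beta^\pm_\Pi$ vanishes on pairs
with one vector of each kind. Up to exchanging $k$ and $l$, the only remaining
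pair is $X=k\wedge e_+\in\Lambda^+$, $Y=k\wedge e_-\in\Lambda^-$.

For some constant $c$, the form $Y'=\Pi+c\,e_+\wedge e_-$ lies in $\Lambda^-$.
Since $Y\wedge Y'=0$, (16) gives $\beta^+(X,Y)\wedge Y'=0$. Also
$e_+\wedge e_-\wedge\beta^+(X,Y)=0$, by (13) for $(e_+,X)$ and $(e_-,Y)$. Hence
$\beta^+_\Pi(X,Y)=0$. Exchanging $+$ and $-$ gives the same for $\beta^-$.
This completes the proof of (14).

\subsubsection{The integrating factor}

We fix the index $a$ in (14) and suppress it. For a covector $\tau$, let $V$ be
the three-dimensional space of covectors modulo $\tau$. By (G), for $\tau=dt$
and hence for generic $\tau$, the forms $\theta^b_{\tau\wedge l}$ identify
$\mathbb R^2\otimes V$ with the cotangent space of $U$. Two-forms on $U$ then
decompose according to
\begin{equation}
\Lambda^2(\mathbb R^2\otimes V)
=(S^2\mathbb R^2\otimes\Lambda^2V)\oplus(\Lambda^2\mathbb R^2\otimes S^2V)\,.
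\tag{17}
\end{equation}
So $l\mapsto\beta_{\tau\wedge l}$ consists of three linear maps
$V\to\Lambda^2V$ and one linear map $V\to S^2V$. Condition (14) says that each
of them has a value $f(l)$ divisible by $l$.

In the first case $l\wedge f(l')$ is antisymmetric in $l,l'$. Since $\dim V=3$,
this gives $f(l)=\phi\wedge l$ for a fixed $\phi\in V$. In the second case
write $f(l_r)=\phi_rl_r$ for a basis $l_r$. Divisibility of $f(l_r+l_s)$ shows
that $\phi_r-\phi_s$ is a multiple of $l_r+l_s$. The three cyclic differences
sum to zero, while the three vectors $l_r+l_s$ are independent. So the $\phi_r$
agree and $f(l)=\phi\,l$. The four vectors $\phi$ combine into two unique
one-forms $\phi_b(\tau)$ on $U$, rational in $\tau$, such that
\[
\beta_{\tau\wedge l}=\phi_b(\tau)\wedge\theta^b_{\tau\wedge l}
\qquad\text{for all }l\,.
\]

These one-forms do not depend on $\tau$. To prove this, we first show that the
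six forms $\theta^b_{dx^i\wedge dx^j}=h^{bij}$, $i<j$, are independent. Suppose
they annihilate $X\ne0$. Choose a real spatial $l\neq0$ with $l_ic^{bi}X=0$ for
$b=1,2$. Then (3) and (G) give $l_iA^iX=0$, which contradicts (S).

Consequently, for a generic triple $\tau_1,\tau_2,\tau_3$, the six forms
$\theta^b_{\tau_r\wedge\tau_s}$, $r<s$, are independent. We have
\[
(\phi_b(\tau_r)-\phi_b(\tau_s))\wedge\theta^b_{\tau_r\wedge\tau_s}=0\,.
\]
By Cartan's lemma, each difference lies in the span of
$\theta^1_{\tau_r\wedge\tau_s}$ and $\theta^2_{\tau_r\wedge\tau_s}$. The three
cyclic differences sum to zero and lie in independent subspaces. Hence they
vanish, and $\phi_b$ is constant in $\tau$.

Restoring the index $a$, we have found a smooth matrix $\gamma$ of one-forms on
$U$ with $\delta\theta=-\gamma\wedge\theta$. Applying $\delta$ gives
$\varrho^a{}_b\wedge\theta^b=0$, where
$\varrho=\delta\gamma+\gamma\wedge\gamma$. Therefore
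\[
\varrho^a{}_b\wedge\theta^1_{dt\wedge l}\wedge\theta^2_{dt\wedge l}=0
\qquad\text{for all }l\,.
\]
Each component of $\varrho^a{}_b$ in (17) is thus divisible by every $l\in V$.
So $\varrho=0$.

We can therefore solve $\delta M=M\gamma$ for an invertible matrix $M(x,u)$,
with $M=1$ at the centre of $U$. Then $\delta(M\theta)=0$, so
$M\theta=\delta\Psi$ for some $\Psi(x,u)$. If $\Omega^1=dF$, then
$\gamma^1{}_b=0$, the first row of $M$ is $(1,0)$, and we can take $\Psi^1=F$.
Together with Section 2.2 this proves:

\medskip\noindent
{\bf (B)} {\it Under the assumptions {\rm(G), (S)} and {\rm(R)}, the
constraints of a quasilinear system propagate if and only if it is equivalent to
\[
\Omega=d\Psi(x,u)+K(x,u)=0
\]
with $\Omega$ obeying {\rm(6)}. If the coefficients do not depend on $x$ and
there are no undifferentiated terms, then $K=0$. If, moreover, $dF=0$ is among
the equations, they take the form
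\[
dF=0\,,\qquad dH(F)=J\,,\qquad dJ=0\,,
\]
after an algebraic redefinition of the current.}

\medskip
For this class of theories, the existence of the excitation and both
conservation laws of \cite{HO} are consequences of (P).

For analytic coefficients on a connected domain, a single birefringent point
implies (R). Assumption (R) also holds for every system close to the Maxwell
equations which is free of a skewon, that is, which obeys (15). Indeed, the
frequencies are the roots of the Fresnel quartic \cite{HO}. At a
non-birefringent point this quartic has a repeated factor. Near the Maxwell
case it has no linear factor, so it is the square of a Lorentzian quadratic
form. A real skewon-free constitutive tensor whose Fresnel surface is a
Lorentzian light cone is a multiple of the Hodge operator plus an axion term
\cite{FB,Dahl}. So every non-birefringent point is metric, and (R) follows.

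\subsection{Equations with a metric principal part}

We now require that {\it the principal part is that of a Lorentzian metric}
$g(x)$, and allow arbitrary undifferentiated terms:
\begin{equation}
dF=0\,,\qquad d{\star}F+K(x,F)=J\,,\qquad K(x,0)=0\,. \tag{18}
\end{equation}
Here $U$ contains $0$. Dilaton and axion fields are included, since they can be
absorbed into $K$ and $J$. Equation (7) becomes
\[
\partial_XK=\eta_+\wedge X^++\eta_-\wedge X^-\,,\qquad
\eta_\pm=\Gamma^2{}_1\pm i\Gamma^2{}_2\,,
\]
where $X^\pm\in\Lambda^\pm$ are the two parts of $X$.

Choose orthonormal bases $X_r$ of $\Lambda^+$ and $Y_s$ of $\Lambda^-$. Define
operators on covectors by $I_r\eta={\star}(\eta\wedge X_r)$ and
$\bar I_s\eta={\star}(\eta\wedge Y_s)$. Up to normalization these are the Pauli
matrices acting on the two spinor indices. They are invertible, distinct
members of one triple anticommute, and the two triples commute.

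The symmetry of the second derivatives of $K$ gives
$I_s\partial_{X_r}\eta_+=I_r\partial_{X_s}\eta_+$. Writing
$\partial_{X_r}\eta_+=I_r\xi_r$, we obtain $\xi_r=-\xi_s$ for all $r\neq s$,
hence $\xi_r=0$. Likewise $\partial_{Y_s}\eta_-=0$. The mixed derivatives give
\[
\bar I_s^{-1}\partial_{Y_s}\eta_+=I_r^{-1}\partial_{X_r}\eta_-
\qquad\text{(no sum)}\,.
\]
So both sides equal one covector, independent of $r$ and $s$. The left side has
vanishing derivatives along $\Lambda^+$ and the right side along $\Lambda^-$.
This covector therefore does not depend on $F$.

It follows that $K$ is a polynomial of degree at most two, whose quadratic part
lies in a four-dimensional space. This space is filled by the familiar
energy-momentum currents (cf.\ \cite{AP})
\[
T_n=\tfrac12(\iota_nF\wedge{\star}F-\iota_n{\star}F\wedge F)\,,
\]
where $n$ is a vector, because
$\partial_XT_n=\iota_nF\wedge{\star}X-\iota_n{\star}F\wedge X$. Thus
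\begin{equation}
K=\omega\wedge{\star}F+v\wedge F+T_n\,,\qquad
\Gamma^2{}_2=\omega+\iota_nF\,. \tag{19}
\end{equation}

The derivatives of $F$ now cancel in (6). We may therefore evaluate (6) at a
point where $\nabla F=0$. There it reads $dK+(\omega+\iota_nF)\wedge K=0$. The
terms linear in $F$ give (10) with $\kappa={\star}$. The cubic term
$\iota_nF\wedge T_n$ vanishes identically, since it is a four-form annihilated
by $\iota_n$. Using
$\iota_nF\wedge{\star}F=T_n+\frac12\iota_n(F\wedge{\star}F)$, the quadratic
terms give
\[
dT_n=\tfrac12\,\omega(n)\,F\wedge{\star}F+\tfrac12\,v(n)\,F\wedge F\,.
\]
Under $F\to{\star}F$ the left side is even and the right side is odd, so both
vanish. The left side is proportional to $T^{\mu\nu}\nabla_\mu n_\nu$, and the
Maxwell stress tensors $T^{\mu\nu}$ span all trace-free symmetric tensors. We
conclude:

\medskip\noindent
{\bf (C)} {\it The equations {\rm(18)} satisfy {\rm(P)} if and only if $K$ has
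the form {\rm(19)}, where $n$ is a conformal Killing vector field, possibly
zero, and
\[
{\star}d\omega+dv+\omega\wedge v=0\,,\qquad \omega(n)=v(n)=0\,.
\]
In a region without conformal Killing vector fields, the superposition
principle therefore follows from {\rm(P)}.}

\medskip
The current $T_n$ also occurs in Brandt's Lagrangian deformations of Maxwell
theory \cite{Brandt}, which modify the gauge transformations and the field
strength. Here $dF=0$ is kept exactly.

\section{Experiments testing charge conservation}

By (C), a metric principal part leaves only the fields $\omega$, $v$ and $n$ to
be measured. For a spacelike slicing with timelike $\partial_t$, the six
evolution equations have the symmetric hyperbolic principal part of the Maxwell
equations. Together with (6), this shows that every theory in (C) has a locally
well-posed Cauchy problem.

\subsection{Tests of the consistent equations}

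We first take $n=0$. The results on light also apply to weak waves when
$n\neq0$.

\subsubsection{Propagation of light}

Put $F^\pm=\frac12(F\mp i{\star}F)$ and $\zeta=\frac12(\omega-iv)$. The vacuum
equations are
\[
dF^++\zeta\wedge F^+=\bar\zeta\wedge F^-\,,\qquad
dF^-+\bar\zeta\wedge F^-=\zeta\wedge F^+\,.
\]
Insert the geometric optics ansatz
$F^\pm=(f^\pm+\epsilon f_1^\pm+\dots)e^{iS/\epsilon}$. At leading order $k=dS$
is null and $f^\pm\propto k\wedge e_\pm$. At the next order, multiplication of
the first equation by $e_-$ removes $f_1^+$ and $f^-$, leaving
\[
(df^++\zeta\wedge f^+)\wedge e_-=0\,.
\]
The three-form $k\wedge e_+\wedge e_-$ is dual to the direction of the ray. So
$f^+$ is the Maxwell amplitude multiplied by $\exp(-\int\zeta)$, and $f^-$
acquires the conjugate factor. Along a ray, the intensity is thus multiplied by
$\exp(-\int\omega)$, and the plane of polarization turns by the angle
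$\frac12\int v$.

If there is no rotation along any ray segment, then $v=0$, and (10) gives
$d\omega=0$. If there is no damping, then $\omega=0$ and $dv=0$, which is Ni's
axion \cite{Ni}. {\it Either optical condition alone implies charge
conservation.} The requirement of charge conservation in \cite{HL} is therefore
redundant, up to a rescaling of the current. Both conditions together give
$dF=0$ and $d{\star}F=J$.

\subsubsection{Propagation of charge}

By (11), the charge carried by a thin tube of current is multiplied by
$\exp(-\int\omega)$ along its worldline. This is the same factor as for the
intensity of light. Two equal charges which are separated and reunited acquire
the ratio $\exp(\pm\int d\omega)$, integrated over a surface between their
worldlines. This is an electric analogue of the second clock effect in Weyl's
geometry.

By (12), $d\omega$ solves a homogeneous linear symmetric hyperbolic system. If
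its six components vanish on a spacelike hypersurface, they vanish in the whole
domain of dependence. {\it Charge conservation at one instant therefore implies
charge conservation at all times.} In particular, in a globally hyperbolic
spacetime a violation cannot be confined to a compact region.

\subsection{Tests with constant coefficients}

If $\lambda$ and $\bar\lambda$ are constant, so are $N$, $\kappa$, $\omega$ and
$v$. Then (10) reduces to $\omega\wedge v=0$, and $e^{\omega_\mu x^\mu}Nj$ is
conserved. Hence every consistent constant-coefficient theory (1) with (G) has
a conserved current.

For the Maxwell principal part, $\omega$ corresponds to the trace of
$\bar\lambda$, and $v$ to its totally antisymmetric part, the vector of
\cite{CFJ}. The other 16 components, retained in \cite{HL,LMM}, must vanish,
and $\omega$ and $v$ must be parallel. For any other choice, some initial data
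obey both constraints and have no evolution.

\subsection{Models without charge conservation}

The exception in (A) is not empty. In Minkowski space take
\[
v=\sigma\,dt\,,\qquad
\omega=\varepsilon(\sin\sigma z\,dx+\cos\sigma z\,dy)\,,
\]
with nonzero constants $\sigma,\varepsilon$. Then
$\nabla\times\boldsymbol\omega=\sigma\boldsymbol\omega$, which is (10). The
inhomogeneous equations read
\[
\nabla\cdot\mathbf E+\boldsymbol\omega\cdot\mathbf E=\rho\,,\qquad
\dot{\mathbf E}-\nabla\times\mathbf B-\boldsymbol\omega\times\mathbf B
+\sigma\mathbf B=-\mathbf j\,.
\]
Applying $(\nabla+\boldsymbol\omega)\,\cdot$ to the second equation gives
directly
\[
\dot\rho+\nabla\cdot\mathbf j+\boldsymbol\omega\cdot\mathbf j=0\,.
\]
The coefficients and their derivatives are bounded, so the Cauchy problem is
globally well posed for sources obeying this law. Yet $d\omega$ vanishes
nowhere. A charge taken around a rectangle whose sides of length $L$ run along
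$x$ at $z=\pm\pi/(2\sigma)$ is multiplied by $e^{\pm2\varepsilon L}$, according
to the sense of the circuit.

The nonlinear term in (C) is realized by $n=\alpha\,\partial_t$ and
$\omega=v=0$:
\[
\nabla\cdot\mathbf E=\rho+\tfrac\alpha2(\mathbf E^2+\mathbf B^2)\,,\qquad
\dot{\mathbf E}-\nabla\times\mathbf B
=-\mathbf j-\alpha\,\mathbf E\times\mathbf B\,.
\]
Since $\mathbf E\cdot(\mathbf E\times\mathbf B)=0$, Poynting's theorem gives
$\dot\rho+\nabla\cdot\mathbf j=\alpha\,\mathbf E\cdot\mathbf j$. Light carries
charge in proportion to its energy, and exchanges it with matter. So $n$ is
tested by the electric neutrality of radiation.

\section{Conclusion}

The propagation of the constraints determines the form of first-order
electrodynamics to a much greater extent than existing test theories assume. It
yields the two-form structure of the field. In linear theories it reduces
charge conservation to the vanishing of a single free field $d\omega$. In
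nonlinear theories satisfying (G), (S) and (R) it yields the excitation. For a
metric principal part, the Maxwell equations are the only consistent ones in
which light is neither damped, rotated nor charged.

These results are local and concern first-order equations for six field
components. They do not cover theories with further dynamical fields, such as
the Proca theory, or the higher-derivative terms considered in \cite{HL}.
Result (B) leaves open systems which violate (R). Near the Maxwell equations,
these have a skewon and are non-birefringent on an open set. Finally,
observations bound only line integrals of $\omega$ and $v$. Numerical limits
therefore require a model of their spacetime dependence, and we have not
derived any.

\begin{thebibliography}{99}
\bibitem{HL} M.~Haugan and C.~L\"ammerzahl, {\it On the experimental
foundations of the Maxwell equations}, arXiv preprint (February 2000).
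\bibitem{HO} F.~W.~Hehl and Yu.~N.~Obukhov, {\it Foundations of Classical
Electrodynamics} (Birkh\"auser, Boston, 2003).
\bibitem{Geroch} R.~Geroch, {\it Partial differential equations of physics},
arXiv:gr-qc/9602055.
\bibitem{KLS} D.~S.~Kaparulin, S.~L.~Lyakhovich and A.~A.~Sharapov,
{\it Consistent interactions and involution}, arXiv:1210.6821.
\bibitem{LMM} C.~L\"ammerzahl, A.~Mac\'{\i}as and H.~M\"uller, Phys.\ Rev.\ D
{\bf 71}, 025007 (2005), arXiv:gr-qc/0501048.
\bibitem{GMK} J.~Gratus, M.~W.~McCall and P.~Kinsler, Phys.\ Rev.\ A
{\bf 101}, 043804 (2020), arXiv:1911.12631.
\bibitem{SCP} S.~Ag\"u\'{\i} Salcedo, T.~Colas and E.~Pajer, {\it An open
effective field theory for light in a medium}, arXiv:2412.12299.
\bibitem{CDFP} T.~Colas, L.~Dufner, E.~Firat and E.~Pajer, {\it The limits of
Ohmic electromagnetism: neutrality, locality and microcausality},
arXiv:2612.26691.
\bibitem{Weinberg} S.~Weinberg, Phys.\ Rev.\ {\bf 135}, B1049 (1964).
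\bibitem{Buchdahl} H.~A.~Buchdahl, Nuovo Cimento {\bf 10}, 96 (1958).
\bibitem{LS} C.~I.~Lazaroiu and C.~S.~Shahbazi, Rev.\ Math.\ Phys.\ {\bf 30},
1850012 (2018).
\bibitem{FB} A.~Favaro and L.~Bergamin, Ann.\ Phys.\ (Berlin) {\bf 523}, 383
(2011).
\bibitem{Dahl} M.~F.~Dahl, J.\ Phys.\ A {\bf 45}, 405203 (2012).
\bibitem{AP} S.~C.~Anco and J.~Pohjanpelto, Acta Appl.\ Math.\ {\bf 69}, 285
(2001).
\bibitem{Brandt} F.~Brandt, {\it Gauge theories of spacetime symmetries},
arXiv:hep-th/0105010.
\bibitem{Ni} W.-T.~Ni, Phys.\ Rev.\ Lett.\ {\bf 38}, 301 (1977).
\bibitem{CFJ} S.~M.~Carroll, G.~B.~Field and R.~Jackiw, Phys.\ Rev.\ D
{\bf 41}, 1231 (1990).
\end{thebibliography}

\end{document}
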